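# The Liouville measure in all coordinates at once: the critical case and the sharp class of coordinate changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheffield and Wang proved that, for a fixed $\gamma<2$ and a fixed smooth radial mollifier, the construction of the Liouville measure almost surely commutes with all conformal maps simultaneously. We prove this at the critical value $\gamma=2$. Moreover, a single null set serves all $\gamma\in(0,2]$, all mollifiers, and all $C^1$ diffeomorphisms whose Jacobian has a modulus of continuity $\omega$ with $\int_0\omega(r)\,dr/(r\sqrt{\log(1/r)})<\infty$. Non-conformal maps produce an explicit correction factor. The result extends to log-correlated fields in every dimension and to boundary measures. We also show that the integral test is sharp for uniform convergence, and that the critical theorem is false in the Seneta–Heyde normalisation.

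## 1. Introduction

### 1.1 Previous results

Let $h$ be a zero-boundary Gaussian free field (GFF) on a bounded simply connected domain $D\subset\mathbb C$, and put $Q=2/\gamma+\gamma/2$. For fixed $\gamma<2$ and a fixed conformal map $\phi$, Duplantier and Sheffield [DS] proved that the Liouville measure of $h\circ\phi+Q\log|\phi'|$ is a.s. the pullback of that of $h$.

Sheffield and Wang [SW, Theorem 1.4] proved that, for fixed $\gamma<2$ and a fixed smooth radial mollifier, a.s. the approximating measures converge and obey this rule for all conformal $\phi$ at once. Devlin [De] recently proved an analogue for the Liouville metric.

At $\gamma=2$, Duplantier, Rhodes, Sheffield and Vargas [DRSV1, DRSV2] constructed the measure from martingale approximations and proved the rule for each fixed conformal map. Mollified approximations are known to converge *in probability*, both in the Seneta–Heyde normalisation [JS, JSW, La] and in the derivative normalisation [P1]. See [P2] for a survey. To my knowledge, almost sure convergence of the mollified critical measures was not known even for $\phi=\mathrm{id}$.

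### 1.2 Definitions

Write $\omega_u(r)=\sup_{|x-y|\le r}|u(x)-u(y)|$ and
$$I(\omega)=\int_0^\infty\omega(e^{-s})\frac{ds}{\sqrt s}=\int_0^1\frac{\omega(r)\,dr}{r\sqrt{\log(1/r)}}.$$
Let $\mathcal T$ be the space of $u\in C_c(\mathbb R^d)$ with $\|u\|:=\|u\|_\infty+I(\omega_u)<\infty$. A **mollifier** is any $\theta\in\mathcal T$ with $\int\theta=1$. It need not be smooth, radial or nonnegative. Its energy is
$$\mathcal E(\theta)=\iint\log\frac1{|y-z|}\,\theta(y)\theta(z)\,dy\,dz .$$

A distribution $X$ on $U\subset\mathbb R^d$ is **tame** if, for every compact $K\subset U$, it is $\|\cdot\|$-bounded on smooth functions supported in $K$. It then extends by continuity to all $u\in\mathcal T$ supported in $U$ (see §2.2). We set
$$X_{u,\varepsilon}(x)=\langle X,\varepsilon^{-d}u((\cdot-x)/\varepsilon)\rangle .$$

A $C^1$ diffeomorphism $\phi$ from an open set $\tilde U$ onto an open subset of $U$ is **admissible** if, on every compact set, the modulus of continuity $\omega$ of $J_\phi=|\det d\phi|$ satisfies $I(\omega)<\infty$. With $\psi=\phi^{-1}$, the usual formula
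$$\langle X\circ\phi,u\rangle=\langle X,J_\psi\cdot(u\circ\psi)\rangle$$
then defines a tame distribution. All $C^{1,\alpha}$ diffeomorphisms and all volume-preserving $C^1$ diffeomorphisms are admissible. The modulus $(\log(1/r))^{-\alpha}$ is allowed exactly when $\alpha>1/2$.

Fix $1\le k\le d$, identify $\mathbb R^k$ with $\mathbb R^k\times\{0\}\subset\mathbb R^d$, and put $\gamma_c=\sqrt{2k}$. Define
$$W_\gamma(a,t)=\begin{cases}e^{\gamma a-\gamma^2t/2},&0<\gamma<\gamma_c,\\ (\gamma t-a)\,e^{\gamma a-\gamma^2t/2},&\gamma=\gamma_c,\end{cases}$$
and
$$\mu^X_{\gamma,\theta,\varepsilon}(dx)=W_\gamma\big(X_{\theta,\varepsilon}(x),\ \log(1/\varepsilon)+\mathcal E(\theta)\big)\,dx,\qquad x\in U\cap\mathbb R^k.$$
For $d=k=2$ and $\gamma<2$ this is the approximation used in [SW]. At $\gamma_c$ it is the derivative normalisation.

Convergence of measures means convergence against compactly supported continuous functions, and $\varepsilon\to0$ through all real values. We write $\phi^*\mu(A)=\mu(\phi(A))$.

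### 1.3 Results

In Theorems 1, 3 and 4 we take $d=k=2$. For orientation-preserving $\phi$ put
$$h^\phi=h\circ\phi+Q\log|\partial\phi|,$$
where $\partial,\bar\partial$ are the Wirtinger derivatives.

**Theorem 1.** Almost surely, $h$ is tame and there are Radon measures $\mu_\gamma^h$, $\gamma\in(0,2]$, for which the following hold simultaneously for all $\gamma\in(0,2]$.

(a) For every conformal $\phi:\tilde D\to D$ and every mollifier $\theta$,
$$\mu^{h^\phi}_{\gamma,\theta,\varepsilon}\longrightarrow\phi^*\mu^h_\gamma .$$

(b) For every admissible orientation-preserving $\phi:\tilde D\to D$ and every radial mollifier $\theta$,
$$\mu^{h^\phi}_{\gamma,\theta,\varepsilon}\longrightarrow\mu_\gamma^{h^\phi}:=\frac{1}{1-|\bar\partial\phi/\partial\phi|^2}\;\phi^*\mu^h_\gamma .$$

Taking $\phi=\mathrm{id}$ identifies $\mu^h_\gamma$, for each $\gamma$, with the usual subcritical or critical Liouville measure. The theorem of [SW] is part (a) for one $\gamma<2$ and one smooth radial $\theta$.

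Theorem 1 is a special case of the next result. By a **log-correlated field** on a domain $U\subset\mathbb R^d$ we mean a centred Gaussian field with covariance $\log(1/|x-y|)+q(x,y)$, where $q\in H^s_{\rm loc}(U\times U)$ for some $s>d$. For the GFF, $q$ is smooth. For an invertible matrix $A$ put
$$\Lambda_\theta(A)=\iint\log\frac{|A(y-z)|}{|y-z|}\,\theta(y)\theta(z)\,dy\,dz .$$

**Theorem 2.** Let $X$ be a log-correlated field on $U$. Almost surely, $X$ is tame and there are Radon measures $\mu^X_\gamma$ on $U\cap\mathbb R^k$ with the following property. For every $\gamma\in(0,\gamma_c]$, every mollifier $\theta$, every admissible $\phi$ with $\phi(\tilde U\cap\mathbb R^k)=\phi(\tilde U)\cap\mathbb R^k$, and every $g\in C(\tilde U)$,
$$\mu^{X\circ\phi+g}_{\gamma,\theta,\varepsilon}\longrightarrow\frac{\exp\big(\gamma g-\frac{\gamma^2}2\Lambda_\theta(d\phi)\big)}{J^k_\phi}\;\phi^*\mu^X_\gamma .$$
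Here $J^k_\phi$ is the Jacobian of the restriction of $\phi$ to $\mathbb R^k$.

The integral test is sharp in the following sense. Fix a closed disc $B\subset D$, a smooth radial mollifier $\theta$, and a nonnegative $f\in C_c^\infty(D)$ equal to $1$ near $B$. Let $\omega$ be continuous, concave and nondecreasing, with $\omega(0)=0$. Let $\Phi_\omega$ be the set of $C^\infty$ diffeomorphisms of $D$ that equal the identity off $B$ and satisfy $|d\phi-\mathrm{Id}|\le1/2$ (operator norm) and $\omega_{d\phi}\le\omega$.

**Theorem 3.** For $\gamma\in(0,2]$ let
$$\Delta_\varepsilon=\sup_{\phi\in\Phi_\omega}\big|\mu^{h^\phi}_{\gamma,\theta,\varepsilon}(f)-\mu_\gamma^{h^\phi}(f)\big|.$$

(i) If $I(\omega)<\infty$, then a.s. $\Delta_\varepsilon\to0$.

(ii) If $I(\omega)=\infty$, then a.s. $\Delta_\varepsilon=\infty$ for all small $\varepsilon$.

Finally, the other standard critical normalisation cannot be used in Theorem 1, even for $\phi=\mathrm{id}$.

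**Theorem 4.** For a fixed even mollifier $\theta$ and closed disc $B\subset D$, almost surely
$$\limsup_{\varepsilon\to0}\sqrt{\log(1/\varepsilon)}\int_B\varepsilon^2e^{2h_{\theta,\varepsilon}(z)}\,dz=\infty .$$

The analogue for branching random walks is due to Aïdékon and Shi [AS]. Failure of almost sure Seneta–Heyde convergence for Gaussian chaos is stated as an expectation in [P2, §2.5].

**Method.** As in [DS, SW], we condition on a coarse field and estimate a conditional variance. At criticality, the barrier used in [DRSV1] makes this variance of order $n^{-3/2}$ at scale $e^{-n}$, which is summable with room to spare. We use that room to separate the coarse scale from the mollification scale by a small power of $n$. This replaces the harmonicity and radial symmetry used in [SW]. A bracketing argument, as in the Glivenko–Cantelli theorem, then reduces all coordinate changes to countably many laws of large numbers.

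## 2. Preliminaries

### 2.1 A reference field

Fix a smooth, radial, nonnegative, positive definite function $\kappa$ on $\mathbb R^d$, supported in the unit ball, with $\kappa(0)=1$. Let $(Y_t(x))$ be the continuous centred Gaussian field with
$$\mathbb E\,Y_s(x)Y_t(y)=\int_0^{s\wedge t}\kappa(e^r(x-y))\,dr .$$
Let $(\mathcal F_t)$ be its augmented filtration and let $Y=\lim_tY_t$, a random distribution.

Each $Y_t$ is smooth, and each $t\mapsto Y_t(x)$ is a standard Brownian motion. The field $Y-Y_n$ is independent of $\mathcal F_n$, has the law of $Y(e^n\cdot)$, and has range of dependence $e^{-n}$. The layers $\xi_i=Y_{i+1}-Y_i$ are independent, and $\xi_i$ has the law of $Y_1(e^i\cdot)$. The covariance of $Y$ is $\log(1/|x-y|)+q_0(x-y)$, where
$$q_0(x)=c_0+\int_0^1(1-\kappa(sx))\frac{ds}s$$
is smooth and $c_0$ is a constant.

For $x\in\mathbb R^k$ put
$$V_t=\gamma_ct-Y_t,\qquad M^\gamma_t=e^{\gamma Y_t-\gamma^2t/2},\qquad w^\gamma_t=W_\gamma(Y_t,t).$$

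We use four known results. The first three are applied to the restriction of $(Y_t)$ to $\mathbb R^k$, which is a field of the same type.

* **(K1)** [La, Proposition 2.4]. For compact $K\subset\mathbb R^k$, a.s. $\inf_{t\ge0,\,x\in K}V_t(x)>-\infty$.
* **(K2)** [DRSV1, Theorem 4]; [La, Theorem 1.7]. Almost surely $w_t^{\gamma_c}dx$ converges to a nonnegative Radon measure.
* **(K3)** [DRSV2, Theorem 5]; [La, Theorems 1.6 and 1.8]. For a ball $B\subset\mathbb R^k$, $\sqrt t\int_BM_t^{\gamma_c}$ converges in probability to a finite, a.s. positive variable.
* **(K4)** [JSW, Theorem A]. If $X$ is log-correlated on $U$ and $U'$ is a bounded subdomain with $\overline{U'}\subset U$, then $X$ and $Y$ can be coupled so that $X=Y+\Gamma$ on $U'$, with $\Gamma$ a.s. continuous.

We also use standard facts about the supremum $S=\sup_u|\zeta_u|$ of a separable centred Gaussian family. Either $S=\infty$ a.s. or $\mathbb ES<\infty$. In the latter case $\operatorname{Var}S\le\sup_u\operatorname{Var}\zeta_u\le\frac\pi2(\mathbb ES)^2$.

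*Tilting by* a jointly Gaussian variable $\zeta$ means weighting the probability by $e^\zeta/\mathbb Ee^\zeta$. This shifts $\zeta_u$ by $\operatorname{Cov}(\zeta_u,\zeta)$. The Borell–TIS inequality therefore gives:

* **(G)** If $\mathbb ES\le A$ and $\sup_u|\operatorname{Cov}(\zeta_u,\zeta)|\le A$, then after tilting by $\zeta$ the probability of $\{S>s\}$ is at most $Ce^{-cs^2}$, where $c,C>0$ depend only on $A$.

### 2.2 Test functions

Let $B_R$ be the closed ball of radius $R$ about $0$ in $\mathbb R^d$. Let $\mathcal T_R$ consist of the $u\in\mathcal T$ supported in $B_R$, and let $\Theta_R$ be the set of mollifiers in $\mathcal T_R$. If $\omega_u,\omega_v\le\omega$, then
$$\|u-v\|\le\|u-v\|_\infty+2I\big(\min(\omega,\|u-v\|_\infty)\big).\tag{1}$$
By dominated convergence, uniform convergence with a common modulus $\omega$ satisfying $I(\omega)<\infty$ therefore implies convergence in $\mathcal T$. Note also that $I(\omega(C\,\cdot))<\infty$ whenever $\omega$ is a bounded modulus with $I(\omega)<\infty$.

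Let $P_s$ denote convolution at scale $e^{-s}$ with a fixed smooth even probability density supported in $B_1$. By (1), $P_su\to u$ in $\mathcal T$, and clearly $\|P_su\|\le\|u\|$. This gives the extension of tame distributions to $\mathcal T$, and shows that $\mathcal T_R$ is separable. Also by (1), translations and dilations act strongly continuously on $\mathcal T$.

**Lemma 5.** $Y$ is a.s. tame, and for every $R$,
$$\mathbb E\sup\{|\langle Y,u\rangle|:u\in\mathcal T_R,\ \|u\|\le1\}<\infty .$$

*Proof.* It suffices to treat smooth $u$. Put $\Pi_i=P_{2^i}$ and $S_i=\|\Pi_iY\|_{L^1(B_{R+1})}$. Since $\operatorname{Var}\Pi_iY(x)\le C2^i$, we have $\mathbb ES_i\le C2^{i/2}$.

The variable $S_i$ is the supremum of $\langle Y,\Pi_iv\rangle$ over $|v|\le\mathbf 1_{B_{R+1}}$. These Gaussians have variances bounded uniformly in $i$, because the covariance of $Y$ is locally integrable. Hence $\operatorname{Var}S_i\le C$. It follows that $S=\sup_i2^{-i/2}S_i$ satisfies $\mathbb ES\le C+C\sum_i2^{-i/2}<\infty$.

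Now write
$$u=\Pi_0^2u+\sum_{i\ge0}(\Pi_{i+1}+\Pi_i)(\Pi_{i+1}-\Pi_i)u,$$
with convergence in $C_c^\infty$. We have $\|(\Pi_{i+1}-\Pi_i)u\|_\infty\le2\omega_u(e^{-2^i})$. Moving the first factor of each term onto $Y$ gives
$$|\langle Y,u\rangle|\le CS\Big(\|u\|_\infty+\sum_i2^{i/2}\omega_u(e^{-2^i})\Big)\le CS\|u\|.$$
For the last inequality, compare the $i$th term with the part of $I(\omega_u)$ coming from $s\in[2^{i-1},2^i]$. ∎

## 3. Two-scale estimates

Fix $R$. For a large integer $N$ put
$$m=\Big\lfloor\frac{\log N}{10k}\Big\rfloor,\qquad n=N-m,\qquad\text{so that}\quad e^{\gamma_c^2m}\le N^{1/5}.$$
For $x\in\mathbb R^k$ and $u\in\mathcal T_R$, suppressing $N$ from the notation, define
$$Z_x(u)=(Y-Y_n)_{u,e^{-N}}(x),\qquad G_x=e^{-n}\sup_{|y-x|\le Re^{-n}}|\nabla Y_n(y)|,$$
$$H_x=\sup\Big\{|Z_x(u)|:u\in\mathcal T_R,\ \|u\|\le1,\ \int u=0\Big\}.$$
For every $\theta\in\Theta_R$,
$$Y_{\theta,e^{-N}}(x)=Y_n(x)+r_x(\theta)+Z_x(\theta),\qquad|r_x(\theta)|\le C_R\|\theta\|e^{-m}G_x.\tag{2}$$

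The process $(Z_x)_x$ is stationary, is independent of $\mathcal F_n$, and has range of dependence at most $C_Re^{-n}$. Each $Z_x$ has the law of $u\mapsto Y_{u,e^{-m}}(0)$. Hence
$$\operatorname{Cov}(Z_x(u),Z_x(v))=\iint\Big(m+\log\frac1{|y-z|}+q_0(e^{-m}(y-z))\Big)u(y)v(z)\,dy\,dz.\tag{3}$$

*Fact (G) applies to $G_x$*, uniformly in $N$, under tilting by bounded multiples of $Y_n(x)$. Indeed, summing over layers gives $\mathbb EG_x\le C\sum_{i<n}e^{i-n}\le C$, and
$$e^{-n}|\operatorname{Cov}(\nabla Y_n(y),Y_n(x))|\le e^{-n}\int_0^ne^r\|\nabla\kappa\|_\infty\,dr\le C .$$

*Fact (G) applies to $H_x$*, uniformly in $N$, under tilting by bounded multiples of $Z_x(\theta)$. To see that $\mathbb EH_x\le C$, write
$$Y_{u,e^{-m}}(0)=\int Y_m(e^{-m}y)u(y)\,dy+\langle(Y-Y_m)(e^{-m}\cdot),u\rangle .$$
When $\int u=0$ and $\|u\|\le1$, the first term is at most $Ce^{-m}\sup_{B_{Re^{-m}}}|\nabla Y_m|$ in absolute value, and this has bounded mean as above. Lemma 5 handles the second term. The required covariance bound follows from (3), since the term $m$ disappears when $\int u=0$.

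For $\theta\in\Theta_R$ and $\gamma\in[0,\gamma_c]$ define
$$L_x=e^{\gamma Z_x(\theta)-\gamma^2m/2},\qquad\hat L_x=L_xe^{(\gamma_c+1)H_x},\qquad\check L_x=\hat L_x\,(m+|Z_x(\theta)|).$$
By (3), $\operatorname{Var}Z_x(\theta)=m+\mathcal E(\theta)+c_0+o(1)$. Tilting by $\gamma Z_x(\theta)$ and using (G) and Cauchy–Schwarz, we get
$$\mathbb EL_x\to e^{\gamma^2(\mathcal E(\theta)+c_0)/2},\qquad\mathbb E\hat L_x\le C,\qquad\mathbb E\check L_x\le Cm.\tag{4}$$
Tilting by $2\gamma Z_x(\theta)$ gives in the same way, for $F\in\{L,\hat L,\check L\}$,
$$\mathbb E\big[F_x^2+(\partial_\gamma F_x)^2\big]\le Cm^4e^{\gamma^2m}\le CN^{1/4}.\tag{5}$$
These constants are uniform in $\gamma$ and depend on $\theta$ only through $R$ and an upper bound for $\|\theta\|$.

Let $\mathcal X$ be the countable family of tensor-product hat functions on the dyadic grids of $\mathbb R^k$. It contains nonnegative partitions of unity of arbitrarily small mesh.

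**Lemma 6.** Fix $R$ and $\theta\in\Theta_R$. Almost surely the following hold for all $\gamma\in(0,\gamma_c]$ and all $\chi\in\mathcal X$.

(a) For $F\in\{L,\hat L,\check L\}$ and $v\in\{M_n^\gamma,w_n^\gamma\}$,
$$\int\chi(x)v(x)(F_x-\mathbb EF_x)\,dx\to0\qquad\text{as }N\to\infty .$$

(b) As $n\to\infty$, $w_n^\gamma dx$ converges to a nonnegative Radon measure $\nu_\gamma$.

(c) $n^{1/4}\int\chi M_n^{\gamma_c}\to0$.

*Proof.* Fix $\chi$, let $K$ be its support, and for $\beta\in\mathbb N$ let
$$A_n=\{V_t(x)\ge-\beta\text{ for all }t\le n,\ x\in K\}\in\mathcal F_n .$$
By (K1), it suffices to work on $\bigcap_nA_n$ for a fixed $\beta$.

Suppose that $v$ is $\mathcal F_n$-measurable, and that $F$ is stationary, independent of $\mathcal F_n$, with range of dependence $Ce^{-n}$. Expanding the square and using $2|v(x)v(y)|\le v(x)^2+v(y)^2$ gives
$$\mathbb E\Big[\Big(\int\chi v\,(F-\mathbb EF)\Big)^2\Bigm|\mathcal F_n\Big]\le C\,\mathbb E[F_0^2]\,e^{-kn}\int_Kv^2.\tag{6}$$
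We combine this with the identity
$$e^{-kn}M_n^\gamma=e^{-\gamma V_n}\,e^{-(\gamma_c-\gamma)^2n/2}.\tag{7}$$

*Part (a) for $\gamma=\gamma_c$.* After tilting by $\gamma_cY_n(x)$, the process $(V_t(x))_{t\le n}$ is a standard Brownian motion. By the reflection principle, Brownian motion killed at $-\beta$ has density at most $C\beta(y+\beta)n^{-3/2}$ at time $n$ and position $y\ge-\beta$. Thus, by (7), for either choice of $v$,
$$\mathbb E\big[\mathbf 1_{A_n}e^{-kn}v(x)^2\big]\le\frac{C\beta}{n^{3/2}}\int_{-\beta}^\infty(1+y^2)e^{-\gamma_cy}(y+\beta)\,dy\le C_\beta n^{-3/2}.$$
Let $T_N$ denote the integral in (a). By (5) and (6), $\mathbb E[\mathbf 1_{A_n}T_N^2]\le CN^{-5/4}$. This is summable, so $\mathbf 1_{A_n}T_N\to0$ a.s.

*Part (a) for $\gamma<\gamma_c$.* Here $v=M_n^\gamma$. Fix a rational $\gamma_1\in(0,\gamma_c)$ and regard $T_N$ as a $C^1$ function of $\gamma\in[0,\gamma_1]$. Its derivative is a sum of two integrals of the form in (6), with $(v,F)$ replaced by $((Y_n-\gamma n)M_n^\gamma,F)$ and by $(M_n^\gamma,\partial_\gamma F)$. Since $\mathbb E[(1+(Y_n-\gamma n)^2)M_n^\gamma]=1+n$, estimates (5)–(7) give
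$$\mathbb E\big[\mathbf 1_{A_n}\big(T_N(\gamma)^2+T_N'(\gamma)^2\big)\big]\le CN^2e^{-(\gamma_c-\gamma_1)^2n/2}.$$
The inequality $\sup_{[0,\gamma_1]}T^2\le C\int_0^{\gamma_1}(T^2+T'^2)$ shows that $\mathbb E[\mathbf 1_{A_n}\sup_{\gamma\le\gamma_1}|T_N|]$ is summable. This proves (a).

*Part (b).* Repeat the last argument with $F=e^{\gamma\xi_n-\gamma^2/2}$. It gives, almost surely,
$$\sum_n\sup_{\gamma\le\gamma_1}\Big|\int\chi\,(M^\gamma_{n+1}-M^\gamma_n)\Big|<\infty .$$
Nonnegative measures that converge against every $\chi\in\mathcal X$ converge against $C_c(\mathbb R^k)$. This proves (b) for all $\gamma<\gamma_c$, and (K2) covers $\gamma_c$. (Uniform convergence of such martingales in the parameter goes back to Biggins [Bi].)

*Part (c).* The sequence $\mathbf 1_{A_n}\int\chi M_n^{\gamma_c}$ is a nonnegative supermartingale. By the same tilting and the reflection principle, its mean is at most $Cn^{-1/2}$. So the probability that it exceeds $2^{-i/3}$ for some $n\ge2^i$ is at most $C2^{-i/6}$. Borel–Cantelli gives (c). ∎

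Call $x$ **bad** if $G_x>e^{m/2}$, and **good** otherwise. Put $Z_x^*=\sup\{|Z_x(u)|:u\in\mathcal T_R,\ \|u\|\le1\}$.

**Lemma 7.** For fixed $A<\infty$ and compact $K\subset\mathbb R^k$, almost surely
$$\int_K\mathbf 1_{\{x\text{ bad}\}}\,(N+|Y_n(x)|)\,e^{A(G_x+Z^*_x)}\sup_{0\le\gamma\le\gamma_c}M_n^\gamma(x)\,dx\longrightarrow0 .$$

*Proof.* For any fixed $\theta\in\Theta_R$ we have $Z^*_x\le C(|Z_x(\theta)|+H_x)$. Hence $\mathbb Ee^{AZ_x^*}\le Ce^{Cm}\le CN^C$. This factor is independent of the others.

Next use
$$\sup_\gamma M_n^\gamma\le1+\int_0^{\gamma_c}|Y_n-\gamma n|\,M_n^\gamma\,d\gamma .$$
For each $\gamma$, tilt by $\gamma Y_n(x)$ and apply Cauchy–Schwarz and (G). The expectation of the integral in the lemma is then at most $CN^C\exp(-ce^m)$. This is summable, because $e^m\ge N^{1/(10k)}/e$. ∎

## 4. Convergence with varying kernels

In the next statement the null set is chosen before the data, so the data may depend on the field.

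**Proposition 8.** Let $X$ be log-correlated on $U$. Almost surely, $X$ is tame and there are Radon measures $\mu_\gamma^X$ such that the following holds.

Let $\gamma\in(0,\gamma_c]$, $R<\infty$, $\varepsilon_j\to0$, and let $K\subset U\cap\mathbb R^k$ be compact. Let $f_j\in C(\mathbb R^k)$ vanish off $K$, let $a_j,b_j\in C(K)$, and let $x\mapsto\theta_{j,x}$ be continuous from $K$ to $(\Theta_R,\|\cdot\|)$. Suppose that these converge uniformly in $x$ to $f,a,b,\theta_x$. Then
$$\int f_j\,W_\gamma\Big(X_{\theta_{j,x},\varepsilon_j}(x)+a_j,\ \log\frac1{\varepsilon_j}+b_j\Big)dx\longrightarrow\int f\,e^{\gamma a+\frac{\gamma^2}2(\mathcal E(\theta_x)-b)}\,d\mu_\gamma^X.\tag{8}$$

*Proof.* **Step 1: the event.** First let $X=Y$. Work on the event of probability one on which:

* $Y$ is tame and (K1) holds for all compact sets;
* Lemma 6 holds for all $R\in\mathbb N$ and all $\theta$ in a countable dense set $\Theta_R^0\subset\Theta_R$;
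* Lemma 7 holds for all $R,A\in\mathbb N$ and all compact sets.

Set $\mu^Y_\gamma=e^{\gamma^2c_0/2}\nu_\gamma$. The rest of the argument for $Y$ is deterministic, and we may take $R\in\mathbb N$.

**Step 2: reduction to integer scales.** Write $\varepsilon_j=\lambda_je^{-N_j}$ with $N_j\in\mathbb N$ and $\lambda_j\in(1/e,1]$. It suffices to prove (8) along subsequences on which $\lambda_j$ converges.

Replace $\theta_{j,x}$ by $\lambda_j^{-d}\theta_{j,x}(\cdot/\lambda_j)$, and $b_j$ by $b_j+\log(1/\lambda_j)$. The energy also increases by $\log(1/\lambda_j)$, so the right side of (8) is unchanged. The new kernels still converge uniformly, because these dilations are uniformly bounded and strongly continuous, and $\{\theta_x:x\in K\}$ is compact. So we may assume $\varepsilon_j=e^{-N}$ with $N=N_j$.

**Step 3: bracketing.** Fix $\eta\in(0,1)$. Take a partition of unity from $\mathcal X$, and keep the finitely many $\chi_i$ whose supports meet $K$. If the mesh is small enough, there are constants $f^i,a^i,b^i$ and kernels $\theta^i\in\Theta_R^0$ such that, for all large $j$,
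$$|f_j-f^i|\le\eta\ \text{ on }\operatorname{supp}\chi_i,\qquad|a_j-a^i|,\ |b_j-b^i|,\ \|\theta_{j,x}-\theta^i\|\le\eta\ \text{ on }K\cap\operatorname{supp}\chi_i .$$
Let $L^i,\hat L^i,\check L^i$ be the processes built from $\theta^i$, and put $p_i=f^ie^{\gamma a^i-\gamma^2b^i/2}$. Constants below do not depend on $\eta$, $i$ or $j$.

Let $\mathcal W_j(x)$ be the integrand on the left of (8), taken to be $0$ off $K$. By (2), with $r=r_x(\theta_{j,x})$,
$$\mathcal W_j=f_j\Big[w_n^\gamma+\mathbf 1_{\gamma=\gamma_c}\big(\gamma m+\gamma b_j-a_j-r-Z_x(\theta_{j,x})\big)M_n^\gamma\Big]L^i\,e^{\gamma(a_j+r+Z_x(\theta_{j,x}-\theta^i))-\gamma^2b_j/2}.$$
At good points, $|r|\le Ce^{-m/2}\le\eta$ for large $j$. Since $\theta_{j,x}-\theta^i$ has integral zero, $|Z_x(\theta_{j,x}-\theta^i)|\le\eta H_x$. Using $|e^s-1|\le|s|e^{|s|}$ and $1+H\le e^H$, we obtain at every good point of $\operatorname{supp}\chi_i$
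$$|\mathcal W_j-p_iw_n^\gamma L^i|\le C\eta\,|w_n^\gamma|\,\hat L^i+C\,\mathbf 1_{\gamma=\gamma_c}M_n^\gamma\,\check L^i.\tag{9}$$
At points off $K$ this holds because then $|f^i|\le\eta$.

At bad points, both $|\mathcal W_j|$ and $|p_iw_n^\gamma L^i|$ are at most a constant times the integrand of Lemma 7, for a suitable $A$. So the bad points contribute $o(1)$.

**Step 4: passing to the limit.** Integrate against $\chi_i$. Lemma 6 and (4) give
$$\int\chi_iw_n^\gamma L^i\to e^{\gamma^2\mathcal E(\theta^i)/2}\mu_\gamma^Y(\chi_i),\qquad\limsup_j\int\chi_i|w_n^\gamma|\hat L^i\le C\nu_\gamma(\chi_i).$$
For the second bound at $\gamma_c$, we used Lemma 6(c) and the inequality $|w_n^{\gamma_c}|\le w_n^{\gamma_c}+2\beta M_n^{\gamma_c}$, which holds for some finite $\beta$ by (K1). At $\gamma_c$, Lemma 6(a), (c) and (4) also give
$$\int\chi_iM_n^{\gamma_c}\check L^i\le Cm\int\chi_iM_n^{\gamma_c}+o(1)\longrightarrow0 .$$
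Summing (9) over $i$, we find
$$\limsup_j\Big|\int\mathcal W_j-\sum_ip_ie^{\gamma^2\mathcal E(\theta^i)/2}\mu_\gamma^Y(\chi_i)\Big|\le C\eta .$$
The sum is within $C\eta$ of the right side of (8), since $\mathcal E$ is Lipschitz on bounded subsets of $\mathcal T_R$. Letting $\eta\to0$ proves the proposition for $Y$.

**Step 5: general fields.** By (K4), after enlarging the probability space we may write $X=Y+\Gamma$ on $U'$. Then $X$ is tame on $U'$. For $K\subset U'$ we have $\Gamma_{\theta_{j,x},\varepsilon_j}(x)\to\Gamma(x)$ uniformly, so this term can be absorbed into $a_j$. No independence of $\Gamma$ and $Y$ is needed, because the data were arbitrary.

Thus (8) holds on $U'$ with $\mu^X_\gamma=e^{\gamma\Gamma}\mu^Y_\gamma$. These measures are determined by $X$ through (8). Exhausting $U$ by countably many $U'$ completes the proof. ∎

## 5. Coordinate changes

**Proof of Theorem 2.** Work on the event of Proposition 8. Let $\psi=\phi^{-1}$, $f\in C_c(\tilde U\cap\mathbb R^k)$ and $K=\phi(\operatorname{supp}f)$. For $x\in K$ and small $\varepsilon$, the definition of $X\circ\phi$ gives
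$$(X\circ\phi)_{\theta,\varepsilon}(\psi(x))=X_{\theta_{\varepsilon,x},\varepsilon}(x),\qquad\theta_{\varepsilon,x}(y)=J_\psi(x+\varepsilon y)\,\theta\Big(\frac{\psi(x+\varepsilon y)-\psi(x)}\varepsilon\Big).$$
The kernels $\theta_{\varepsilon,x}$ have integral $1$. Since $\phi$ and $\psi$ are locally Lipschitz, they are supported in a fixed ball. They share the modulus of continuity $C\omega_{J_\psi}(r)+C\omega_\theta(Cr)$, where $\omega_{J_\psi}$ is computed on a compact neighbourhood of $K$. This modulus has finite $I$, because $J_\psi=1/(J_\phi\circ\psi)$ and $\phi$ is admissible.

As $\varepsilon\to0$, uniformly in $x\in K$ and $y$,
$$\theta_{\varepsilon,x}(y)\to\theta_x(y):=J_\psi(x)\,\theta(d\psi(x)y).$$
By (1), the convergence holds in $\mathcal T$ uniformly in $x$, and the kernels depend continuously on $x$. A linear change of variables gives
$$\mathcal E(\theta_x)=\mathcal E(\theta)-\Lambda_\theta\big(d\phi(\psi(x))\big).$$

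Now change variables by $\psi$ in the integral $\mu^{X\circ\phi+g}_{\gamma,\theta,\varepsilon}(f)$. Along any sequence $\varepsilon_j\to0$, apply (8) with
$$f_j=(f\circ\psi)J^k_\psi,\qquad a_j=g_{\theta,\varepsilon_j}\circ\psi\to g\circ\psi,\qquad b_j=\mathcal E(\theta).$$
The limit is $\int\big(fe^{\gamma g-\gamma^2\Lambda_\theta(d\phi)/2}/J^k_\phi\big)\circ\psi\;d\mu_\gamma^X$, as claimed. ∎

**Proof of Theorem 1.** At a given point write $d\phi(z)=az+b\bar z$, where $a=\partial\phi$, $b=\bar\partial\phi$ and $|b|<|a|$. If $b=0$, then $\Lambda_\theta(d\phi)=\log|a|$ for every $\theta$. If $\theta$ is radial, rotation invariance and the mean value property give
$$\Lambda_\theta(d\phi)=\frac1{2\pi}\int_0^{2\pi}\log|a+be^{-2it}|\,dt=\log|a| .$$
Take $g=Q\log|a|$ in Theorem 2. Since $\gamma Q-\gamma^2/2=2$ and $J_\phi=|a|^2-|b|^2$, the density there equals $|a|^2/(|a|^2-|b|^2)$. ∎

**Boundary measures.** Theorem 2 also extends the boundary theorem of [SW, §4] to all $\gamma\in(0,2]$ simultaneously. Let $h$ have free boundary conditions on a real segment and zero boundary conditions elsewhere. Its even extension is $(X(z)+X(\bar z))/\sqrt2$, where $X$ is a zero-boundary GFF on the doubled domain.

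The conformal maps considered in [SW] take a real segment onto this one and extend by Schwarz reflection. So for radial $\theta$ and real $x$,
$$(h\circ\phi)_{\theta,\varepsilon}(x)=\sqrt2\,(X\circ\phi)_{\theta,\varepsilon}(x).$$
Apply Theorem 2 with $d=2$, $k=1$, parameter $\gamma/\sqrt2$ and $g=Q\log|\phi'|/\sqrt2$. The density is $|\phi'|^{\gamma Q/2-\gamma^2/4-1}=1$, which is the boundary transformation rule. The free-boundary GFF differs from this field by a function that is continuous near the segment [SW, Remark 4.1], so it is covered as well.

**Proof of Theorem 3(i).** Take any $\varepsilon_j\to0$ and $\phi_j\in\Phi_\omega$. By Arzelà–Ascoli and the bound $|d\phi_j-\mathrm{Id}|\le1/2$, along a subsequence $\phi_j\to\phi$ and $\phi_j^{-1}\to\phi^{-1}$ in $C^1$, with $\phi$ admissible.

Form the data in the proof of Theorem 2 from $\phi_j$ and $g_j=Q\log|\partial\phi_j|$. They converge uniformly to the limiting data for $\phi$, and the kernels have the common modulus $C(\omega(r)+r)$. So (1) and (8) give
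$$\mu^{h^{\phi_j}}_{\gamma,\theta,\varepsilon_j}(f)\to\mu^{h^\phi}_\gamma(f).$$
By the formula in Theorem 1(b), $\mu_\gamma^{h^{\phi_j}}(f)$ has the same limit. Since the sequences were arbitrary, $\Delta_\varepsilon\to0$. ∎

## 6. Necessity of the integral test

Here $d=2$. Let $B'$ and $B''$ be the discs concentric with $B$ whose radii are one half and one quarter of its radius. Put
$$S_j=\sup\Big\{\int P_jY\,\partial_1v:\ v\text{ is 1-Lipschitz and vanishes off }B'\Big\}.$$

**Lemma 9.** $\mathbb ES_j\ge c\sqrt j$ for all large $j$.

*Proof.* Fix a nonzero $\chi\in C_c^\infty(B'')$ with $\chi\ge0$, and let
$$w=-\chi\sum_{i<j}e^{-2i}\partial_1\xi_i .$$
At each point, $\nabla w$ is a sum of $j$ independent centred Gaussian vectors of bounded variance. Hence $\mathbb E\|\nabla w\|_{L^4}^2\le Cj$. Also $\mathbb E\|P_jY\|_{L^2(B')}^2\le Cj$. Integration by parts, independence of the layers and scaling give
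$$\mathbb E\int P_jY\,\partial_1w=\Big(\int\chi\Big)\sum_{l=1}^j\mathbb E\big[\partial_1P_lY_1(0)\,\partial_1Y_1(0)\big]\ge cj\tag{10}$$
for large $j$, since the summands tend to $\operatorname{Var}\partial_1Y_1(0)>0$.

We now use the Lipschitz truncation method of Acerbi and Fusco [AF]. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For a large constant $A$, put
$$\lambda=A\|\nabla w\|_{L^4},\qquad O=\{\mathcal M|\nabla w|>\lambda\}.$$
The maximal inequality gives $|O|\le CA^{-4}$. Off $B'$ we have $\mathcal M|\nabla w|\le C\|\nabla w\|_{L^4}$, so $O\subset B'$ when $A$ is large.

The standard inequality
$$|w(x)-w(y)|\le C|x-y|\big(\mathcal M|\nabla w|(x)+\mathcal M|\nabla w|(y)\big)$$
shows that $w$ is $C\lambda$-Lipschitz off $O$. Let $v$ be a $C\lambda$-Lipschitz extension of $w|_{O^c}$ to the plane. Then $v$ vanishes off $B'$, and
$$\|\nabla(v-w)\|_{L^2}\le C\lambda|O|^{1/2}+\|\nabla w\|_{L^4}|O|^{1/4}\le CA^{-1}\|\nabla w\|_{L^4}.$$
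Consequently
$$\int P_jY\,\partial_1w\le C\|\nabla w\|_{L^4}\big(AS_j+A^{-1}\|P_jY\|_{L^2(B')}\big).$$
Taking expectations and using (10) and Cauchy–Schwarz,
$$cj\le CA\sqrt j\,(\mathbb ES_j^2)^{1/2}+Cj/A .$$
Fix $A$ so large that the last term is at most $cj/2$. Then $\mathbb ES_j^2\ge c'j$. The lemma follows because $\mathbb ES_j^2\le C(\mathbb ES_j)^2$. ∎

**Proof of Theorem 3(ii).** Let $\mathcal U$ be the set of smooth $u$ supported in $B$ with $\omega_{\nabla u}\le\omega$. Their gradients are uniformly bounded. We first show that
$$S:=\sup_{u\in\mathcal U}\langle Y,\partial_1u\rangle=\infty\quad\text{a.s.}\tag{11}$$

Let $\tilde\omega$ interpolate $\omega$ linearly between the points $e^{-j}$, $j\ge0$, and be constant on $[1,\infty)$. Concavity gives $\tilde\omega\le\omega$ everywhere and $\tilde\omega\ge\omega/e$ on $[0,1]$. Let $\alpha_je^j\ge0$ be the drop in slope of $\tilde\omega$ at $e^{-j}$. Then
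$$\tilde\omega(r)=\sum_{j\ge0}\alpha_j\min(1,e^jr).$$
Since $I(\min(1,e^j\,\cdot))\le C\sqrt{1+j}$ and $I(\omega)=\infty$, we get $\sum_j\alpha_j\sqrt j=\infty$.

Let $v_j$ be any 1-Lipschitz functions vanishing off $B'$. The gradient of $P_jv_j$ has modulus at most $C\min(1,e^jr)$. So for suitable constants $c>0$ and $j_0$, and every $J$,
$$c\sum_{j=j_0}^J\alpha_jP_jv_j\in\mathcal U .$$
Optimising over each $v_j$ gives $S\ge c\sum_{j=j_0}^J\alpha_jS_j$. By Lemma 9, $\mathbb ES=\infty$. Since $\mathcal U$ is symmetric, the Gaussian dichotomy in §2.1 gives (11).

By (K4), (11) also holds with $h$ in place of $Y$, because $\int\Gamma\,\partial_1u$ is bounded over $\mathcal U$.

For $u\in\mathcal U$ let $\psi(z)=z+\delta u(z)e_1$ and $\phi=\psi^{-1}$. If $\delta>0$ is small enough, independently of $u$, then $\phi\in\Phi_\omega$. This follows from $d\phi=(d\psi)^{-1}\circ\phi$ and $\omega(2r)\le2\omega(r)$. Moreover $J_\psi=1+\delta\,\partial_1u$ exactly.

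Let $f_\varepsilon=f*\varepsilon^{-2}\theta(\cdot/\varepsilon)$. For small $\varepsilon$ it is supported in $D$ and equals $1$ on $B$, so $f_\varepsilon\circ\psi=f_\varepsilon$. Therefore
$$\int f\,(h\circ\phi)_{\theta,\varepsilon}=\langle h\circ\phi,f_\varepsilon\rangle=\langle h,f_\varepsilon\rangle+\delta\langle h,\partial_1u\rangle .$$
For fixed $t$ and all real $a$, we have $W_\gamma(a,t)\ge a-C$ if $\gamma<2$, and $-W_2(a,t)\ge a-C$. Since $\log|\partial\phi|$ is bounded over $\Phi_\omega$, it follows that
$$\big|\mu^{h^\phi}_{\gamma,\theta,\varepsilon}(f)\big|\ge\delta\langle h,\partial_1u\rangle-C,$$
where $C$ may depend on $h$ and $\varepsilon$ but not on $u$. The right side is unbounded over $\mathcal U$. On the other hand, $\mu_\gamma^{h^\phi}(f)$ is bounded over $\Phi_\omega$ by Theorem 1(b). Hence $\Delta_\varepsilon=\infty$. ∎

## 7. Proof of Theorem 4

By (K4) it suffices to treat $Y$, with $d=k=2$. We use two elementary facts.

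* **(A)** Let $(\mathcal G_i)$ be a filtration and $E_i\in\mathcal G_\infty$. Almost surely on $\{\limsup_i\mathbb P(E_i\mid\mathcal G_i)>0\}$, infinitely many $E_i$ occur. This is Lévy's zero–one law applied to $\bigcup_{i\ge p}E_i$ for each $p$.
* **(B)** Let $\nu$ be a finite measure and $\zeta$ a measurable field whose values $\zeta(x)$ are centred Gaussians. With probability at least $1/3$, the set $\{\zeta\ge0\}$ carries at least a quarter of the mass of $\nu$. Indeed, the proportion it carries lies in $[0,1]$ and has mean at least $1/2$.

**Step 1: large values of the martingale.** Let $\mathsf M_t=\int_Be^{2Y_t-2t}$. This is a positive continuous martingale, and it tends to $0$ by (K3). For large $i$ let
$$T_i=\inf\{t:\mathsf M_t=e^{-i}\},\qquad t_i=e^{2i}i^{-1/4}.$$
Optional stopping and Markov's inequality give, for any $A>0$,
$$\mathbb P(T_i\le t_i)\le A^{-1}+\mathbb P\big(\sqrt{t_i}\,\mathsf M_{t_i}\le Ai^{-1/8}\big).$$
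So $\mathbb P(T_i\le t_i)\to0$ by (K3). Hence $(\log p)^{-1}\sum_{i\le p}i^{-1}\mathbf 1_{T_i>t_i}\to1$ in probability. In particular $\sum_ii^{-1}\mathbf 1_{T_i>t_i}=\infty$ a.s.

Let $\tau_i\le T_{i+1}$ be the first time after $T_i$ at which $\mathsf M$ leaves $(e^{-i-1},ie^{-i})$. Given $\mathcal F_{T_i}$, it leaves at the top with probability
$$\frac{1-e^{-1}}{i-e^{-1}}\ge\frac1{2i}.$$
By the conditional Borel–Cantelli lemma, a.s. there are infinitely many $i$ with $\tau_i>t_i$ and $\mathsf M_{\tau_i}=ie^{-i}$.

By the strong Markov property and (B), given $\mathcal F_{\tau_i}$ we have $\mathsf M_{\lceil\tau_i\rceil}\ge e^{-2}\mathsf M_{\tau_i}/4$ with probability at least $1/3$. Since $\tau_i\to\infty$, fact (A) applies. It shows that for infinitely many $i$ there is an integer $n\ge t_i$ with $\mathsf M_n\ge c\,ie^{-i}$. Now $\sqrt t/(\log t)^{3/4}$ is eventually increasing, and
$$\frac{\sqrt{t_i}\;ie^{-i}}{(\log t_i)^{3/4}}\ge c\,i^{1/8}.$$
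Therefore, along the integers,
$$\limsup_{n\to\infty}\frac{\sqrt n\,\mathsf M_n}{(\log n)^{3/4}}=\infty\quad\text{a.s.}\tag{12}$$

**Step 2: mollification.** Now put $m=\lfloor\frac13\log\log n\rfloor$ and $N=n+m$, and choose $R$ with $\theta\in\Theta_R$. Since $\theta$ is even, Taylor's formula improves the remainder bound in (2) to
$$|r_x(\theta)|\le Ce^{-2m}G'_x,\qquad G'_x=e^{-2n}\sup_{|y-x|\le Re^{-n}}|\nabla^2Y_n(y)| .$$
Fact (G) applies to $G'_x$ by the same computation as for $G_x$.

Let $K_n=\{x\in B:G'_x\le(\log n)^{2/3}\}$. Then $|r_x(\theta)|\le C$ on $K_n$, and
$$\mathbb E\int_{B\setminus K_n}e^{2Y_n-2n}\le Ce^{-c(\log n)^{4/3}}.$$
So a.s. this integral is eventually at most $1/n$. Hence (12) remains true with $\mathsf M_n$ replaced by $\mathsf M'_n=\int_{K_n}e^{2Y_n-2n}$.

Apply (B) to $Z_x(\theta)$, conditionally on $\mathcal F_n$. With conditional probability at least $1/3$,
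$$\sqrt N\int_Be^{2Y_{\theta,e^{-N}}-2N}\ge c\sqrt n\,e^{-2m}\,\mathsf M'_n\ge\frac{c\sqrt n\,\mathsf M_n'}{(\log n)^{2/3}}.$$
By (12) and (A), almost surely the left side exceeds $c(\log n)^{1/12}$ for infinitely many $n$. ∎
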